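\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Minimal conditions for BMO via level sets]{A short proof of the minimal conditions for BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canto, P\'erez and Rela proved that a function belongs to $\BMO$ as soon as its oscillations are bounded in the Luxemburg sense with respect to an unbounded concave function. We give a short proof, based on a counting argument for three sets and on Tonelli's theorem. It needs no Calder\'on--Zygmund decomposition and no differentiation theorem, and it divides their constant by at least $2^{n-1}$.
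\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

By the John--Nirenberg theorem \cite{JN}, functions of bounded mean oscillation are locally exponentially integrable, which is far more than their definition asks. The definition also asks for more than is needed: very weak control of the oscillation on every cube already places a function in $\BMO$. This was discovered by John \cite{John} and Str\"omberg \cite{Str}. It was developed for integral conditions by Long and Yang \cite{LY} and, with explicit estimates, by Logunov, Slavin, Stolyarov, Vasyunin and Zatitskiy \cite{LSSVZ}. This note is about the homogeneous quantitative form of the principle due to Canto, P\'erez and Rela \cite{CPR}.

Cubes in $\R^n$ will have sides parallel to the axes, and functions will be measurable and real valued (for complex values see Remark \ref{rem:complex}). Writing $f_Q=\fint_Q f$ for the mean of $f$ on a cube $Q$, we set
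\[
\|f\|_{\BMO}=\sup_Q\fint_Q|f-f_Q|.
\]
For $\varphi:[0,\infty)\to[0,\infty)$, the Luxemburg counterpart of this quantity is
\[
\|f\|_{\BMO_\varphi}=\sup_Q\,\inf_{c\in\R}\,\inf\Big\{\lambda>0:\ \fint_Q\varphi\Big(\frac{|f-c|}{\lambda}\Big)\le1\Big\},
\]
and $\BMO_\varphi$ is the class of all $f$ for which it is finite. Local integrability of $f$ is not assumed. As in \cite{CPR}, the concave functions below are understood to be continuous, so that they are bijections of $[0,\infty)$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\varphi$ is concave and increasing, $\varphi(0)=0$, and $\varphi(t)\to\infty$ as $t\to\infty$. Then $\BMO_\varphi=\BMO$, and
\begin{equation}\label{eq:main}
\varphi^{-1}(1)\,\|f\|_{\BMO_\varphi}\le\|f\|_{\BMO}\le 2^{1-n}\varphi^{-1}(3\cdot2^n)\,\|f\|_{\BMO_\varphi}.
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{CPR}, Theorem 1.1 there, is the same statement with the upper constant
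\begin{equation}\label{eq:old}
2\varphi^{-1}(4)+\varphi^{-1}(2+2^{n+2}).
\end{equation}
Since $3\cdot 2^n<2+2^{n+2}$, it follows from Theorem \ref{thm:main} for every $n$ and every $\varphi$.
\end{remark}

The argument in \cite{LSSVZ} uses a Bellman function and requires smoothness of $\varphi$. The one in \cite{CPR} performs a Calder\'on--Zygmund decomposition and compares the constants $c$ attached to different cubes. This bounds the supremum of the oscillations in terms of itself, and a truncation then makes it possible to absorb that supremum. Later, Lerner, Lorist and Ombrosi \cite{LLO} derived a more general embedding, without the explicit constant, from the John--Str\"omberg theorem. Their deduction is brief because that theorem carries the difficulty.

Our proof uses none of these tools. We cut a cube into the three sets where $f$ lies below, inside and above a window $(t,t+A]$ of fixed length. A look at one smallest dyadic cube shows that the middle set is never strictly the smallest of the three. Integrating this fact in $t$ gives the theorem. From measure theory we need only inner regularity and the Fubini--Tonelli theorem.

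The closest earlier work is that of Cwikel, Sagher and Shvartsman \cite{CSS}, to whom the approach to $\BMO$ through three sets is due. They prove that if two disjoint subsets of a cube both have measure greater than $\sqrt2-1$ times that of the remainder, then both have density at least $(3-2\sqrt2)2^{-n}$ in some subcube. Up to the constants, this contains Lemma \ref{lem:three} below. The ideas of simplifying the sets and of passing to a minimal cube also come from their work; see \cite{Cw} as well. They need a ratio smaller than $1/2$, and they reach the John--Nirenberg inequality by way of rearrangements and the John--Str\"omberg functional. What we add is the integration in $t$, which replaces that second stage. It works with the ratio $1$, for which the geometric statement takes only a few lines to prove.

Concavity plays a small part in the argument. Without it we obtain an explicit form of \cite[Theorem 1.2]{CPR}, and no auxiliary concave minorant has to be constructed.

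\begin{theorem}\label{thm:general}
Suppose that $\psi:[0,\infty)\to[0,\infty)$ is Borel measurable and that $\psi(t)\ge3\cdot2^n$ for all $t\ge a$, where $a>0$. Then
\[
\|f\|_{\BMO}\le 6a\,\|f\|_{\BMO_\psi}.
\]
In particular, $\BMO_\psi\subset\BMO$ whenever $\psi(t)\to\infty$ as $t\to\infty$.
\end{theorem}

We work with cubes and Lebesgue measure throughout. Versions for spaces of homogeneous type, non-doubling measures and rectangles are given in \cite{CPR} and are not revisited here.

\section{Luxemburg averages of concave functions}\label{sec:lux}

Let $\varphi$ be as in Theorem \ref{thm:main}. By concavity, $\varphi(s)/s$ is nonincreasing. Hence $\varphi$ is subadditive, and for every constant $c$,
\begin{equation}\label{eq:subadd}
\varphi(|f(x)-f(y)|)\le\varphi(|f(x)-c|)+\varphi(|f(y)-c|).
\end{equation}
Also, for every $A>0$,
\begin{equation}\label{eq:chord}
\min\{s,A\}\le\frac{A}{\varphi(A)}\,\varphi(s),\qquad s\ge0,
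\end{equation}
by concavity when $s\le A$ and by monotonicity when $s\ge A$.

The first inequality in \eqref{eq:main} is the usual consequence of Jensen's inequality: if $\lambda>\|f\|_{\BMO}/\varphi^{-1}(1)$, then on every cube
\[
\fint_Q\varphi\Big(\frac{|f-f_Q|}{\lambda}\Big)\le\varphi\Big(\frac1\lambda\fint_Q|f-f_Q|\Big)\le1.
\]

For the second inequality, by homogeneity, it is enough to show that $\|f\|_{\BMO}\le2^{1-n}\varphi^{-1}(3\cdot 2^n)$ whenever $\|f\|_{\BMO_\varphi}<1$. For such an $f$, every cube $J$ has a constant $c_J$ with
\begin{equation}\label{eq:hyp}
\int_J\varphi(|f-c_J|)\le|J|.
\end{equation}

\section{Proofs}\label{sec:proofs}

The children of a cube are the $2^n$ cubes obtained by bisecting its sides. The dyadic subcubes of $Q$ are $Q$, its children, their children, and so on.

\subsection{The proof for concave functions}

We begin with the statement about three sets.

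\begin{lemma}\label{lem:three}
Let a cube $Q$ be partitioned into measurable sets $E,F,G$ with $|E|>|G|$ and $|F|>|G|$. Then some dyadic subcube $J$ of $Q$ satisfies
\begin{equation}\label{eq:dense}
\min\{|E\cap J|,|F\cap J|\}>\frac{|J|}{3\cdot2^n}.
\end{equation}
\end{lemma}

\begin{proof}
Replace $E$ and $F$ by compact subsets of almost the same measure, and move the discarded points to $G$. The hypotheses persist, and now $\dist(E,F)>0$.

Call a dyadic subcube $J$ \emph{mixed} if $|E\cap J|$ and $|F\cap J|$ both exceed $|G\cap J|$. The cube $Q$ is mixed, while a cube of diameter less than $\dist(E,F)$ is not. So there is a mixed cube $J$ of smallest size.

The inequality $|E\cap J|>|G\cap J|$ must pass to some child $J'$ of $J$. Since $J'$ is not mixed,
\[
|E\cap J'|>|G\cap J'|\ge|F\cap J'|.
\]
Thus $E$ fills more than a third of $J'$, and $|E\cap J|>|J|/(3\cdot2^n)$. The same reasoning applies to $F$.
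\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:lux} we may assume \eqref{eq:hyp}. Let $A=\varphi^{-1}(3\cdot2^n)$ and fix a cube $Q$. For $t\in\R$, partition $Q$ into the sets
\[
E_t=\{f\le t\},\qquad G_t=\{t<f\le t+A\},\qquad F_t=\{f>t+A\}.
\]
We claim that
\begin{equation}\label{eq:key}
\min\{|E_t|,|F_t|\}\le|G_t|\qquad\text{for every }t\in\R.
\end{equation}
Otherwise, take the cube $J$ given by Lemma \ref{lem:three}. For $x\in E_t\cap J$ and $y\in F_t\cap J$ we have $f(y)-f(x)>A$. Averaging \eqref{eq:subadd} over these pairs, and using \eqref{eq:hyp} and \eqref{eq:dense}, we reach the contradiction
\begin{align*}
3\cdot2^n=\varphi(A)&\le\fint_{E_t\cap J}\varphi(|f-c_J|)+\fint_{F_t\cap J}\varphi(|f-c_J|)\\
&\le\frac{\int_J\varphi(|f-c_J|)}{\min\{|E_t\cap J|,|F_t\cap J|\}}<3\cdot2^n.
\end{align*}

By \eqref{eq:key}, $|E_t|\,|F_t|\le|G_t|\,|Q\setminus G_t|$, and we now integrate this in $t$. Fix $x,y\in Q$ and write $D=D(x,y)=|f(x)-f(y)|$.
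\begin{itemize}
\item The pair $(x,y)$ lies in $E_t\times F_t$ or in $F_t\times E_t$ when the window $(t,t+A]$ fits between the values $f(x)$ and $f(y)$. These $t$ form a set of length $(D-A)_+$.
\item It lies in $G_t\times(Q\setminus G_t)$ when $t$ belongs to $[f(x)-A,f(x))$ but not to $[f(y)-A,f(y))$. These $t$ form a set of length $\min\{D,A\}$.
\end{itemize}
Hence, by Tonelli's theorem,
\begin{align*}
\int_Q\int_Q(D-A)_+&=2\int_\R|E_t|\,|F_t|\,dt\\
&\le2\int_\R|G_t|\,|Q\setminus G_t|\,dt=2\int_Q\int_Q\min\{D,A\}.
\end{align*}
Since $D=(D-A)_++\min\{D,A\}$, this gives
\begin{equation}\label{eq:double}
\fint_Q\fint_Q D\le3\fint_Q\fint_Q\min\{D,A\}.
\end{equation}
In particular, $D(x,\cdot)$ is integrable on $Q$ for some $x$, and therefore so is $f$. Finally, by \eqref{eq:double} and \eqref{eq:chord}, followed by \eqref{eq:subadd} and \eqref{eq:hyp},
\[
\fint_Q|f-f_Q|\le\fint_Q\fint_Q D\le\frac{3A}{\varphi(A)}\fint_Q\fint_Q\varphi(D)\le\frac{6A}{\varphi(A)}=2^{1-n}A.\qedhere
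\]
\end{proof}

\begin{remark}\label{rem:complex}
If $f$ and the constants $c$ are complex, we apply the theorem to the real and imaginary parts, which doubles the upper constant. The result is still at most \eqref{eq:old}. This is clear for $n\ge2$. For $n=1$, convexity of $\varphi^{-1}$ gives $2\varphi^{-1}(6)\le\frac43\varphi^{-1}(4)+\frac23\varphi^{-1}(10)$.
\end{remark}

\begin{remark}
As in \cite{CPR}, subadditivity can replace concavity in the upper estimate. Indeed, it gives $\varphi(A)\le\lceil A/s\rceil\varphi(s)\le 2A\varphi(s)/s$ for $0<s\le A$. So \eqref{eq:chord}, and with it the second inequality in \eqref{eq:main}, holds with an extra factor $2$.
\end{remark}

\begin{remark}
The proof uses \eqref{eq:hyp} only on dyadic subcubes of $Q$. Under that hypothesis our constant is optimal, apart from the values of the numbers $2$ and $3$ in $2\cdot2^{-n}\varphi^{-1}(3\cdot2^n)$. To see this, let $f=\varphi^{-1}(2^n)\chi_{Q'}$ for a child $Q'$ of $Q$. Then \eqref{eq:hyp} holds on every dyadic subcube, and $\fint_Q|f-f_Q|\ge2^{-n}\varphi^{-1}(2^n)$.
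\end{remark}

\subsection{The proof for general functions}

The passage from \eqref{eq:key} to \eqref{eq:double} is valid for any $f$ and any $A>0$, so only \eqref{eq:key} has to be checked again.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $K>\|f\|_{\BMO_\psi}$, fix a cube $Q$, and define $E_t,G_t,F_t$ with $A=2aK$. Suppose that \eqref{eq:key} fails for some $t$, and let $J$ be given by Lemma \ref{lem:three}. There are $c\in\R$ and $0<\lambda<K$ with $\fint_J\psi(|f-c|/\lambda)\le1$.

We have $|f-c|\ge aK$ on all of $E_t$ if $c\ge t+aK$, and on all of $F_t$ otherwise. On that set $\psi(|f-c|/\lambda)\ge3\cdot2^n$, so \eqref{eq:dense} forces $\fint_J\psi(|f-c|/\lambda)>1$, a contradiction.

Thus \eqref{eq:key} holds, and so does \eqref{eq:double}. Consequently $f$ is integrable on $Q$ and $\fint_Q|f-f_Q|\le3A=6aK$. It remains to let $K$ decrease to $\|f\|_{\BMO_\psi}$.
\end{proof}

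\begin{thebibliography}{LSSVZ15}

\bibitem[CPR22]{CPR}
J.~Canto, C.~P\'erez and E.~Rela, \emph{Minimal conditions for BMO}, J. Funct. Anal. \textbf{282} (2022), 109296; arXiv:2007.10104.

\bibitem[Cwi17]{Cw}
M.~Cwikel, \emph{Unions of cubes in $\R^n$, combinatorics in $\mathbb Z^n$ and the John--Nirenberg and John--Str\"omberg inequalities}, arXiv:1702.00602.

\bibitem[CSS12]{CSS}
M.~Cwikel, Y.~Sagher and P.~Shvartsman, \emph{A new look at the John--Nirenberg and John--Str\"omberg theorems for BMO}, J. Funct. Anal. \textbf{263} (2012), 129--166; lecture notes version, arXiv:1011.0766.

\bibitem[Joh65]{John}
F.~John, \emph{Quasi-isometric mappings}, Seminari 1962/63 Anal. Alg. Geom. e Topol., vol.~2, Ist. Naz. Alta Mat., Ediz. Cremonese, Rome, 1965, 462--473.

\bibitem[JN61]{JN}
F.~John and L.~Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

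\bibitem[LLO24]{LLO}
A.~K. Lerner, E.~Lorist and S.~Ombrosi, \emph{BMO with respect to Banach function spaces}, Math. Ann. \textbf{388} (2024); arXiv:2204.11099.

\bibitem[LSSVZ15]{LSSVZ}
A.~A. Logunov, L.~Slavin, D.~M. Stolyarov, V.~Vasyunin and P.~B. Zatitskiy, \emph{Weak integral conditions for BMO}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2913--2926.

\bibitem[LY84]{LY}
R.~Long and L.~Yang, \emph{BMO functions in spaces of homogeneous type}, Sci. Sinica Ser. A \textbf{27} (1984), 695--708.

\bibitem[Str79]{Str}
J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\end{thebibliography}

\end{document}
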